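\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A clique density theorem for rainbow cliques in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an edge-colored graph with $n$ vertices, $m$ edges and $c$ colors, and write $m+c=(2-\lambda)n^2/2$. For every sufficiently large $k$, we prove a lower bound on the number of rainbow copies of $K_k$ in $G$ that is asymptotically sharp whenever $1/\lambda$ is an integer, and for all $\lambda\leq 5/k^2$. The extremal colorings change near $\lambda=5.03/k^2$, from complete graphs with one large color class to rainbow multipartite graphs.

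For every $k\geq4$, we also prove a rainbow Erd\H{o}s--Rademacher theorem. If $m+c$ exceeds the largest value possible without a rainbow $K_k$ by $q=o(n^2)$, then the minimum number of rainbow copies of $K_k$ is $(1+o(1))q\frac{k-3}{2}\big(\frac{n}{k-2}\big)^{k-2}$. For $q=o(n)$ we determine all extremal graphs.

The latter result solves a problem of Ehard and Mohr for large $n$.
\end{abstract}

\section{Introduction}
Tur\'an's theorem tells us how many edges force a clique. How many cliques are forced beyond this threshold is the Erd\H{o}s--Rademacher problem. For a small excess of edges, it was solved by Rademacher, Erd\H{o}s~\cite{er}, and Lov\'asz and Simonovits~\cite{losi}. For arbitrary edge densities, the inequality of Moon and Moser~\cite{momo,khni} gives the asymptotic answer at the densities of Tur\'an graphs. The remaining densities were settled by Razborov~\cite{ra} for triangles, by Nikiforov~\cite{ni} for $K_4$, and by Reiher~\cite{re} for all cliques.

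We study both ranges for {\it rainbow} cliques, that is, cliques in which no two edges have the same color. For an edge-colored graph $G$, let $m(G)$, $c(G)$ and $N_k(G)$ be its numbers of edges, colors and rainbow copies of $K_k$. Let $t_{n,s}$ be the size of the $s$-partite Tur\'an graph $T_{n,s}$. The following rainbow Tur\'an theorem extends the anti-Ramsey theorem for complete graphs~\cite{ersiso,mone,sc}.

\begin{theorem}[Xu, Hu, Wang and Zhang~\cite{xu}]\label{thm:xu}
Let $n\geq k\geq4$. Every edge-colored graph $G$ of order $n$ with $m(G)+c(G)\geq\binom n2+t_{n,k-2}+2$ has a rainbow $K_k$.
\end{theorem}

Let $H_{n,s}$ be the complete graph in which the edges of a spanning $T_{n,s}$ have distinct colors and all other edges have one further color $0$. The graph $H_{n,k-2}$ shows that Theorem~\ref{thm:xu} is sharp. Ehard and Mohr~\cite{ehmo} characterized the extremal graphs for $k\geq6$. They asked whether the hypothesis of Theorem~\ref{thm:xu} already forces many rainbow cliques, and observed that every two further units of $m+c$ force one more. Liu, Peng and Yang~\cite{lpy} found a second rainbow $K_k$ under the hypothesis of Theorem~\ref{thm:xu} when $k\geq5$ and $n$ is not too small. They also proved qualitative supersaturation.

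\begin{theorem}[Liu, Peng and Yang~\cite{lpy}]\label{thm:lpy}
For $k\geq3$ and $\varepsilon>0$, there is $\delta>0$ such that every edge-colored graph $G$ of sufficiently large order $n$ with $m(G)+c(G)\geq\big(2-\frac1{k-2}+\varepsilon\big)\binom n2$ satisfies $N_k(G)\geq\delta n^k$.
\end{theorem}

Our first result answers the question of Ehard and Mohr. Let $h(n,k,q)$ be the minimum of $N_k(G)$ over all edge-colored graphs $G$ of order $n$ with
$$m(G)+c(G)\geq\tbinom n2+t_{n,k-2}+1+q.$$
Let $n_1\geq\dots\geq n_{k-2}$ be the part sizes of $T_{n,k-2}$. Giving a new color to one edge inside a largest part of $H_{n,k-2}$ creates exactly
$$\kappa=\tfrac12(n-n_1-k+3)\,n_2\cdots n_{k-2}=\big(\tfrac{k-3}2+o(1)\big)\big(\tfrac n{k-2}\big)^{k-2}$$
rainbow copies of $K_k$.

\begin{theorem}\label{thm:rad}
For $k\geq4$ and $\gamma>0$, there is $\varepsilon>0$ such that the following holds for all sufficiently large $n$.
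\begin{enumerate}[label=(\alph*)]
\item If $1\leq q\leq\varepsilon n^2$, then $|h(n,k,q)-q\kappa|\leq\gamma q\kappa$.
\item If $1\leq q\leq\varepsilon n$, then the graphs attaining $h(n,k,q)$ are exactly those that arise from $H_{n,k-2}$ by giving $q$ distinct new colors to a matching of $q$ edges inside the largest parts. The matching is spread as evenly as possible over these parts if $k\leq6$, and lies in one of them if $k\geq7$. In particular, $h(n,k,q)=q\kappa$ if $q=1$ or $k\geq7$.
\end{enumerate}
\end{theorem}

We now turn to arbitrary densities. For $0<\mu\leq1$, choose the integer $p\geq1$ and the reals $\alpha>\beta\geq0$ with $p\alpha+\beta=1$ and $p\alpha^2+\beta^2=\mu$. The complete multipartite graph with $p$ parts of relative size $\alpha$ and one of relative size $\beta$ has edge density $1-\mu$ and $K_k$-density
$$g_k(\mu)=p(p-1)\cdots(p-k+2)\,\alpha^{k-1}\big((p-k+1)\alpha+k\beta\big).$$
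We set $g_k(0)=1$. The clique density theorem says that this graph is optimal.

\begin{theorem}[Reiher~\cite{re}]\label{thm:re}
For $k\geq3$, every graph with $n$ vertices and $(1-\mu)n^2/2$ edges has at least $g_k(\mu)n^k/k!$ copies of $K_k$.
\end{theorem}

Let $\varrho_k(\lambda)$ be the infimum of $\liminf N_k(G)/\binom nk$ over all sequences of edge-colored graphs of order $n\to\infty$ with $(m(G)+c(G))/\binom n2\to2-\lambda$. Two constructions compete. Define
$$A_k(\lambda)=\Big(1+\tbinom{k-1}2\lambda\Big)\prod_{j=1}^{k-2}(1-j\lambda)\qquad\text{for }0\leq\lambda\leq\tfrac1{k-2},$$
let $A_k(\lambda)=0$ for larger $\lambda$, and let $B_k(\lambda)=g_k(\lambda/2)$. A $k$-set is rainbow in $H_{n,s}$ precisely when at most one of its pairs lies within a part, which gives $\varrho_k(1/s)\leq A_k(1/s)$. Rainbow colorings of the multipartite graphs above give $\varrho_k(\lambda)\leq B_k(\lambda)$. Our main result is that, for large $k$, the smaller of the two functions is always a lower bound.

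\begin{theorem}\label{thm:main}
There is $k_0$ such that, for $k\geq k_0$, every edge-colored graph $G$ of order $n$ with $m(G)+c(G)=(2-\lambda)n^2/2$ satisfies
$$N_k(G)\geq\min\{A_k(\lambda),B_k(\lambda)\}\,\frac{n^k}{k!}-n^{k-1}.$$
Moreover, for every $k\geq4$, there is $\lambda_0>0$ such that $N_k(G)\geq B_k(\lambda)n^k/k!-n^{k-1}$ whenever $\lambda\leq\lambda_0$.
\end{theorem}

\begin{corollary}\label{cor}
For all sufficiently large $k$, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\varrho_k(1/s)=\min\{A_k(1/s),B_k(1/s)\}$ for every positive integer $s$. If $s\leq k^2/5.1$, the minimum is $A_k(1/s)$.
\item $\varrho_k(\lambda)=B_k(\lambda)$ for $0\leq\lambda\leq5/k^2$.
\item $A_k(\lambda)\leq\varrho_k(\lambda)\leq e^{k^2\lambda^2}A_k(\lambda)$ for $5.1/k^2\leq\lambda\leq1/(2k)$.
\end{enumerate}
Furthermore, $\lim_{k\to\infty}\varrho_k\big(\theta/\binom k2\big)=\min\{(1+\theta)e^{-\theta},e^{-\theta/2}\}$ for every fixed $\theta\geq0$.
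\end{corollary}

The two expressions in the limit cross at $\theta=2.512\ldots$, where the extremal structure changes. Since $H_{n,s}$ is complete, we also obtain a sharp result in the classical anti-Ramsey setting. For large $k$ and $s\leq k^2/5.1$, the graph $H_{n,s}$ asymptotically minimizes the number of rainbow copies of $K_k$ among the colorings of $K_n$ with $t_{n,s}+1$ colors.

We use the following notation. As in~\cite{ersiso}, we choose a set $R$ containing one edge of each color. The {\it cost} $w(u,v)$ is $0$ if $uv\in R$, it is $1$ if $uv$ is any other edge, and it is $2$ if $uv$ is not an edge or $u=v$. If $m(G)+c(G)=(2-\lambda)n^2/2$, then $\lambda$ is the average cost of an ordered pair. A $k$-set is {\it cheap} if its pairs have total cost at most $1$. A cheap set that does not induce a rainbow clique contains an edge outside $R$ together with the edge of $R$ of the same color. Hence,
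\begin{equation}\label{eq:cheap}
N_k(G)\geq|\{\text{cheap $k$-sets}\}|-n^{k-1}.
\end{equation}
We write $t_+=\max\{t,0\}$.

Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:rad}. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:3}, which is independent of Section~\ref{sec:2}.

\section{Rainbow cliques near the threshold}\label{sec:2}
We use the stability method, as Mubayi~\cite{mu} did for counting color-critical subgraphs and Jiang and Pikhurko~\cite{jipi} did for anti-Ramsey numbers. We need the following consequence of the removal lemma~\cite{efr} and the stability theorem~\cite{si}. A graph of order $n$ with at least $t_{n,r}$ edges and $o(n^{r+1})$ copies of $K_{r+1}$ differs from a copy of $T_{n,r}$ in $o(n^2)$ pairs.

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Fix $k$ and let $r=k-2$. It suffices to consider a sequence with $n\to\infty$ and $q=o(n^2)$, and to prove that $h(n,k,q)=(1+o(1))q\kappa$ and that (b) holds eventually if $q=o(n)$.

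Inside a largest part of $H_{n,r}$, give distinct new colors to $q$ edges forming a graph of maximum degree $o(n)$. A rainbow $K_k$ has at most $r$ vertices outside this part. Exactly $q\kappa$ of these cliques have two vertices in the part, and all others contain two adjacent recolored edges. Thus $h(n,k,q)\leq(1+o(1))q\kappa$. For $q=o(n)$, a matching gives $h(n,k,q)\leq q\kappa$.

Let $G$ attain $h(n,k,q)$, and let $\overline E$ be its set of non-edges. Then $|R|-|\overline E|\geq t_{n,r}+q+1$, and by~\eqref{eq:cheap} only $o(n^k)$ sets are cheap. Given a vertex partition, we call a pair {\it interior} if it lies within a part, and {\it crossing} otherwise.

\begin{claim}\label{cl:stab}
There are a partition $(V_1,\dots,V_r)$ with $|V_i|=n/r+o(n)$ and a color $0$ such that all but $o(n^2)$ crossing pairs are in $R$, and all but $o(n^2)$ interior pairs are edges of color $0$.
\end{claim}
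\begin{proof}
The average cost is at most $1/r+o(1)$. Call $v$ {\it heavy} if $\sum_uw(u,v)\geq(\frac1r+\frac1{4k})n$. There are $o(n)$ heavy vertices. Otherwise, along a subsequence, we could delete $\lfloor\beta n\rfloor$ of them for a fixed $0<\beta<1/(8k)$. This would leave average cost at most $\frac1r-\frac\beta{4k}$, contrary to Theorem~\ref{thm:lpy}.

Consider a $K_{r+1}$ in $R$ without heavy vertices. The total cost between a vertex and this clique is on average at most $(r+1)(\frac1r+\frac1{4k})\leq\frac74$. So at least $n/8$ vertices extend it to a cheap set. It follows that $R$ has $o(n^{r+1})$ copies of $K_{r+1}$, and hence differs from a $T_{n,r}$ in $o(n^2)$ pairs. This gives the partition, and also $|\overline E|=o(n^2)$.

For $i\neq j$, choose random pairs $f\subseteq V_i$ and $f'\subseteq V_j$, and a random vertex in every other part. With probability $1-o(1)$, both $f$ and $f'$ are edges, all crossing pairs of this $k$-set are in $R$, and none of them has the color of $f$ or $f'$. As $N_k(G)=o(n^k)$, the edges $f$ and $f'$ have the same color with probability $1-o(1)$. They are independent, so one color covers almost all pairs in both $V_i$ and $V_j$.
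\end{proof}

We remove the edge of color $0$ from $R$, so that now
\begin{equation}\label{eq:R}
|R|-|\overline E|\geq t_{n,r}+q.
\end{equation}
Fix a small $\delta>0$, and let $\xi_i(v)$ be the proportion of $V_i$ that is joined to $v$ in $R$. Call $v$ {\it normal} if, for some $i$, we have $\xi_i(v)<\delta$ and $\xi_j(v)>1-\delta$ for all $j\neq i$. In this case we move $v$ to $V_i$. Only $o(n)$ vertices move, and the set $X$ of vertices that are not normal has size $o(n)$.

Let $e$ be an interior edge of $G-X$ whose color is not $0$. Extend it by two vertices of another part and one vertex of each remaining part. By Claim~\ref{cl:stab} and normality, all but a proportion $O(\delta)$ of these sets avoid $X$, have color $0$ on the second interior pair, and have all crossing pairs in $R$ and colored differently from $e$. Therefore:
\begin{itemize}
\item[$(*)$] $e$ lies in at least $(1-O(\delta))\kappa$ rainbow copies of $K_k$ in $G-X$ in which it is the only interior edge of color different from $0$.
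\end{itemize}

\begin{claim}\label{cl:count}
There is $\delta'=\delta'(k,\delta)>0$ with $N_k(G)\geq(1-O(\delta))\big(q\kappa+\delta'|X|n^{k-1}\big)$.
\end{claim}
\begin{proof}
For $\xi\in[0,1]^r$, let $t=\sum_i\xi_i-(r-1)$. Since $\prod_i\xi_i\geq t_+$, we have
$$\prod_i\xi_i\cdot\sum_i\xi_i\geq(r-1)t,$$
with equality only if one coordinate is $0$ and all others are $1$. By compactness, the difference of the two sides is bounded away from zero for the vectors $\xi(v)$ with $v\in X$.

For $v\in X$, let $s(v)=d_R(v)-d_{\overline E}(v)-(1-1/r)n$, so that $s(v)\leq(t+o(1))n/r$. Let $N_v$ count the rainbow copies of $K_k$ that meet $X$ exactly in $v$. Choosing two $R$-neighbors of $v$ in one part and one in each other part, we get
$$N_v\geq\Big(\tfrac12\prod_i\xi_i(v)\sum_i\xi_i(v)-o(1)\Big)(n/r)^{r+1}\geq\kappa s(v)+2\delta'n^{k-1}$$
for a suitable $\delta'>0$. By~\eqref{eq:R}, the number $b$ of interior edges of $R$ in $G-X$ satisfies
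$$b\geq t_{n,r}+q-\sum_{v\in X}\big(d_R(v)-d_{\overline E}(v)\big)-|X|^2-t_{n-|X|,r}\geq q-\sum_{v\in X}s(v)-o(|X|n).$$
By $(*)$, we have $N_k(G)\geq(1-O(\delta))(b\kappa+\sum_{v\in X}N_v)$, and the claim follows.
\end{proof}

As $\delta$ is arbitrary, this proves (a). From now on let $q=o(n)$. Then $N_k(G)\leq q\kappa=o(n^{k-1})$, and Claim~\ref{cl:count} yields $X=\emptyset$.

\begin{claim}\label{cl:form}
$G$ arises from $H_{n,r}$ by giving distinct new colors to $q$ interior edges.
\end{claim}
\begin{proof}
Let $Q$ be the set of interior edges of color different from $0$, and let $M$ be the set of crossing pairs outside $R$. Let $t_{n,r}-D$ be the number of crossing pairs. By~\eqref{eq:R},
$$\ell:=|Q|-q\geq|Q\setminus R|+|M|+|\overline E|+D.$$
By $(*)$, we have $\ell=O(q)=o(n)$. The part sizes differ from those of $T_{n,r}$ by $O(D)$, so each $e\in Q$ has at least $\kappa-O(\ell n^{k-3})$ extensions of the kind considered before $(*)$. At most $O(\ell n^{k-3})$ of them contain a pair of $M\cup\overline E$. The same bound holds for those containing another edge of $R$ with the color of $e$, because this requires $e\notin R$ and hence $\ell\geq1$. At most $O(qn^{k-4})$ contain a second edge of $Q$. Thus
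$$q\kappa\geq N_k(G)\geq(q+\ell)\big(\kappa-O(\ell n^{k-3})-O(qn^{k-4})\big)=(q+\ell)\kappa-o\big((\ell+1)n^{k-2}\big).$$
This forces $\ell=0$, which is the claim.
\end{proof}

Let $q_i$ be the number of recolored edges in $V_i$, and let $|V_i|=n_i$. The number of rainbow $k$-sets with at most two vertices in each part depends only on $q_1,\dots,q_r$. Further rainbow $k$-sets exist if and only if two recolored edges are adjacent. So the recolored edges form a matching.

Suppose a $k$-set meets $t$ parts twice and the others at most once, and contains $j$ recolored edges. The indicator that it is rainbow equals $\binom j{t-1}-(t-1)\binom jt$. Summing over these sets gives
$$N_k(G)=\sum_{\emptyset\neq I\subseteq\{1,\dots,r\}}c_I\prod_{i\in I}q_i,$$
where $c_I=O(n^{k-2|I|})$ depends only on the part sizes. In particular,
$$c_{\{i\}}=\frac{n-n_i-r+1}{2n_i}\,n_1\cdots n_r,\qquad
c_I=\sum_{\substack{l,l'\notin I\\ l\neq l'}}\binom{n_l}2\prod_{j\notin I\cup\{l,l'\}}n_j-\prod_{j\notin I}n_j\quad\text{if }|I|=2.$$
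Moving a recolored edge from a smaller part to a largest part saves $\Omega(n^{k-3})$ in the linear terms and changes the others by $O(qn^{k-4})$. Hence only largest parts are used, and the linear terms sum to $q\kappa$.

If $k\geq7$, the coefficients with $|I|=2$ are positive and of order $n^{k-4}$, and the quadratic terms dominate those of higher degree. So the minimum is attained exactly when one part is used. If $k\leq6$, the coefficients with $|I|=2$ are negative, and the only further nonzero coefficients are $c_I=-2$ for $k=6$ and $|I|=3$. By symmetry among the largest parts, the minimum is attained exactly by the most even distributions.
\end{proof}

\section{The density of rainbow cliques}\label{sec:3}
Following Nikiforov~\cite{ni} and Reiher~\cite{re}, we put weights on the vertices and optimize them. We first prove the bound when every vertex lies in few pairs of positive cost (Lemmas~\ref{lem:large} and~\ref{lem:bounded}). We then show that any counterexample can be turned into one of this kind (Lemma~\ref{lem:reduce}).

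A {\it pattern} consists of a finite set $V$, a probability measure $x$ on $V$, and a symmetric function $w\colon V\times V\to\{0,1,2\}$. Integrals, $L^2$-norms and random vertices refer to $x$, and $|U|$ now denotes the measure of $U\subseteq V$. A set $U$ of positive measure is itself a pattern after normalizing $x$, and we indicate its parameters by a superscript $U$.

The {\it cost} of a tuple $(v_1,\dots,v_j)$ is $\sum_{i<i'}w(v_i,v_{i'})$, and the tuple is {\it free} if its cost is $0$. Let $a_j$ be the probability that a random $j$-tuple is free, let $b$ be the probability that a random $k$-tuple has cost $1$, and let
$$Z=a_k+b.$$
Let $\lambda_i$ be the probability that a random pair has cost $i$, and put
$$\mu=\lambda_1+\lambda_2,\qquad\lambda=\lambda_1+2\lambda_2,\qquad K=\tbinom k2,\qquad\theta=K\lambda.$$
By~\eqref{eq:cheap}, applied with the uniform measure, it suffices to bound $Z$ from below for all patterns.

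Conversely, splitting the vertices of a pattern into many copies gives an edge-colored graph. Pairs of cost $0$ get distinct colors, pairs of cost $1$ get one further color, and pairs of cost $2$ are non-edges. Theorem~\ref{thm:re} applied to the pairs of cost $0$, and Theorem~\ref{thm:xu}, therefore give
\begin{equation}\label{eq:known}
a_k\geq g_k(\mu),\qquad\text{and}\qquad Z>0\ \text{ if }\lambda<\tfrac1{k-2}.
\end{equation}
Differentiating the definition of $g_k$ yields $-g_k'/g_k=K/\big((1-\beta)(1-(k-1)(\alpha-\beta))\big)$ when $1/\mu$ is not an integer and $p\geq k$. As $\alpha\leq2\mu$, it follows for such $\mu<1/(2k)$ that
\begin{equation}\label{eq:g}
K\leq-g_k'(\mu)/g_k(\mu)\leq K/(1-2k\mu).
\end{equation}

Let $N(v)=\{u:w(u,v)\geq1\}$, $d(v)=|N(v)|$ and $\Delta=\max_vd(v)$. The operator $Ff(v)=\int_{N(v)}f$ has norm at most $\Delta$. Let $\sigma(v)$ be the probability that two random vertices lie in $N(v)$ and form a free pair. We put
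$$\phi=d-\mu,\qquad\tau=\|\phi\|^2,\qquad\sigma=\int\sigma(v),\qquad S=\tau+\sigma\leq2\Delta\mu.$$
The quantity $S$ vanishes for the pattern that describes $H_{n,s}$. In order to obtain sharp bounds, we keep our error terms proportional to it.

If $a_j>0$, let $\pi_j$ be the law of a random $j$-tuple conditioned to be free, and let $T_y$ be the number of its entries in $N(y)$. Set
$$\rho_j=\int\pi_j(T_y=0)\,dy=\frac{a_{j+1}}{a_j},\qquad\nu_j=\int\pi_j(T_y=1)\,dy.$$
We begin with the inequality of Moon and Moser~\cite{momo,khni}.

\begin{lemma}\label{lem:mm}
If $j\geq2$ and $a_j>0$, then $(1-\rho_j)/j\leq(1-\rho_{j-1})/(j-1)$.
\end{lemma}
\begin{proof}
For a free tuple $I$, let $e(I)$ be the measure of the vertices that extend it to a free tuple. If $I=(v_1,\dots,v_j)$, then $\sum_ie(I-v_i)\leq1+(j-1)e(I)$. Integrate over the free $j$-tuples. The left side becomes $j$ times the integral of $e^2$ over the free $(j-1)$-tuples. By Cauchy--Schwarz, $ja_j^2/a_{j-1}\leq a_j+(j-1)a_{j+1}$, which is the assertion.
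\end{proof}

\begin{lemma}\label{lem:exp}
There is an absolute constant $\eta>0$ such that the following holds if $j\Delta\leq\eta$. Under $\pi_j$, any $t\leq3$ entries have joint density $1+O(j\Delta)$ on the free $t$-tuples, and
\begin{align*}
\rho_j&=1-j\mu+j(j-1)(\tau+\sigma/2)+O(j^3\Delta S),\\
\nu_j&=j\mu-j(j-1)S+O(j^3\Delta S).
\end{align*}
The implied constants are absolute.
\end{lemma}
\begin{proof}
The density at a free tuple $(y_1,\dots,y_t)$ equals $\frac{a_{j-t}}{a_j}\,\pi_{j-t}(T_{y_1}=\dots=T_{y_t}=0)$. The first factor is $1+O(j\Delta)$, because $\rho_i\geq1-i\Delta$. In particular, the density $f_i$ of one entry under $\pi_i$ is at most $2$ for $i\leq j$. So the second factor is at least $1-6j\Delta$, which proves the first statement.

Under $\pi_j$, we thus have $\E T_y=jFf_j(y)$, $\E\binom{T_y}2=(1+O(j\Delta))\binom j2\sigma(y)$ and $\E\binom{T_y}3=O(j^3\Delta\sigma(y))$. The Bonferroni inequalities give
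\begin{equation}\label{eq:bonf}
\begin{aligned}
\pi_j(T_y=0)&=1-jFf_j(y)+\tbinom j2\sigma(y)+O(j^3\Delta\sigma(y)),\\
\pi_j(T_y=1)&=jFf_j(y)-2\tbinom j2\sigma(y)+O(j^3\Delta\sigma(y)).
\end{aligned}
\end{equation}
Let $h_j=f_j-1$. We show by induction that $\|h_j\|\leq2j\sqrt S$ and $\|h_j+(j-1)\phi\|=O(j^2\Delta\sqrt S)$, starting from $h_1=0$. Note that $\rho_jf_{j+1}(y)=\pi_j(T_y=0)$ and $Ff_j=\mu+\phi+Fh_j$. Also $\|\sigma(\cdot)\|\leq\Delta\sqrt\sigma$, since $\sigma(y)\leq\Delta^2$. Projecting the first line of~\eqref{eq:bonf} onto the functions of mean zero, we obtain
$$\|\rho_jh_{j+1}+j\phi\|\leq j\Delta\|h_j\|+O(j^2\Delta\sqrt\sigma)=O(j^2\Delta\sqrt S).$$
As $\rho_j=1-O(j\Delta)$ and $\|\phi\|\leq\sqrt S$, both bounds follow for $j+1$ if $\eta$ is small.

Consequently, $\int Ff_j=\mu+\langle\phi,h_j\rangle=\mu-(j-1)\tau+O(j^2\Delta S)$. Integrating~\eqref{eq:bonf} completes the proof.
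\end{proof}

Let $\chi_j=1$ if $j\geq k/2$, and $\chi_j=0$ otherwise.

\begin{lemma}\label{lem:prod}
Every pattern satisfies $a_\ell\geq\prod_{j=0}^{\ell-1}(1-j\mu)_+$. There is an absolute constant $c_0>0$ such that, if $k$ is large and $\Delta\leq5/k$, then
$$a_\ell\geq\prod_{j=0}^{\ell-1}\big(1-j\mu+c_0\chi_jk^2S\big)_+.$$
\end{lemma}
\begin{proof}
Since $\rho_1=1-\mu$, Lemma~\ref{lem:mm} gives $\rho_j\geq1-j\mu$ as long as $a_j>0$. For the second bound, let $J=\lfloor\eta'k\rfloor$ with a small absolute constant $\eta'>0$. Lemma~\ref{lem:exp} gives $\rho_J\geq1-J\mu+J^2S/4$. By Lemma~\ref{lem:mm}, $\rho_j\geq1-j\mu+jJS/4$ for $j\geq J$ as long as $a_j>0$.
\end{proof}

The next three lemmas concern sequences of patterns, along which $k\geq4$ may vary. Asymptotic notation refers to the sequence, and conclusions hold for all but finitely many of its members.

\begin{lemma}\label{lem:large}
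If $\lambda<1/(k-2)$, $\Delta\leq4/k$ and $\theta\to\infty$, then $Z\geq A_k(\lambda)$.
\end{lemma}
\begin{proof}
Note that $k\to\infty$, $\lambda/2\leq\mu\leq\lambda$ and $\Delta^2/\mu=O(1/\theta)$. Let
$$p_j=1-j\lambda,\qquad\Pi=\prod_{j=1}^{k-2}p_j,\qquad S'=S+\lambda_2/k,\qquad c_1=\min\{c_0/3,1/2\}.$$
We have $A_k(\lambda)=p_{k-1}\Pi+\theta\Pi\leq(1+\theta)\Pi$.

\begin{case}
$k^3S'\geq\sqrt\theta$.
\end{case}
Let $\gamma=c_1\sqrt\theta/k\leq1$. For $j\geq k/2$, we have $1-j\mu+c_0k^2S\geq p_j+\gamma$. If $k\lambda\leq1/2$, then $p_{k-1}+\gamma\geq1/2$. Otherwise $\theta\geq(k-1)/4$ and $p_{k-1}+\gamma\geq\gamma-\lambda\geq1/k$. In either case, $p_{k-1}+\gamma\geq1/(5\theta)$. Lemma~\ref{lem:prod} gives
$$a_k\geq\frac{(1+\gamma)^{k/3}}{5\theta}\,\Pi\geq\frac{e^{c_1\sqrt\theta/6}}{5\theta}\,\Pi\geq(1+\theta)\Pi,$$
as required.

\begin{case}
$k^3S'<\sqrt\theta$.
\end{case}
Since $a_k\geq p_{k-1}\Pi$ by Lemma~\ref{lem:prod}, it suffices to prove $b\geq\theta\Pi$. Let $(u,v)$ be a random pair conditioned on $w(u,v)\geq1$. Put $D=N(u)\cup N(v)$ and $U=V\setminus D$. Then
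\begin{equation}\label{eq:b}
b=K\mu\,\E\big[\one_{w(u,v)=1}\,|U|^{k-2}a^U_{k-2}\big].
\end{equation}
Both $u$ and $v$ have density $d/\mu\leq\Delta/\mu$. In particular, each fixed vertex lies in $D$ with probability at most $2\Delta^2/\mu$. Call $(u,v)$ {\it typical} if $S^U\geq S/2$.

\begin{claim}\label{cl:typ}
The pair $(u,v)$ is typical with probability $1-o(1)$.
\end{claim}
\begin{proof}
Let $\psi(y)=|N(y)\cap D|\leq\Delta$. Let $\sigma_D$ be the measure of the triples counted by $\sigma$ that meet $D$. Then $\sigma^U\geq\sigma-\sigma_D$. As $\int_U\phi=-\int_D\phi$ and $|D|\leq|U|$, we also have
$$\sqrt{\tau^U}\geq\min_{t\in\mathbb R}\Big(\int_U(\phi-\psi-t)^2\Big)^{1/2}\geq\Big(\tau-2\int_D\phi^2\Big)_+^{1/2}-\Big(\int_U\psi^2\Big)^{1/2}.$$
If $y\in U$ and $y'\in N(y)\cap N(u)$, then $(u,y)$ is a free pair in $N(y')$, and likewise for $v$. Hence $\E\int_U\psi\leq2\Delta\sigma/\mu$. So each of $\sigma_D$, $\int_D\phi^2$ and $\int_U\psi^2$ has expectation $O(S/\theta)$, and Markov's inequality proves the claim.
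\end{proof}

Let $\gamma=k^2S'\theta^{-2/3}$, so that
\begin{equation}\label{eq:gamma}
S'/\mu\leq\gamma\theta^{-1/3}\qquad\text{and}\qquad k\gamma\leq\theta^{-1/6}.
\end{equation}
For $0\leq j\leq k-3$, define
$$z_j=\mu-|D|+\frac j{|U|}\int_D\phi+\gamma\chi_j\one_{(u,v)\text{ typical}},\qquad\zeta=\max_j|z_j|=O(1/k).$$
We have $|U|^2\mu^U\leq\mu-\int_Dd=\mu|U|-\int_D\phi$. For typical pairs and $j\geq k/2$, we have $(j+1)\lambda_2+c_0k^2|U|S^U\geq c_1k^2S'\geq\gamma$. Therefore, Lemma~\ref{lem:prod} applied to $U$ yields
\begin{equation}\label{eq:Y}
|U|^{k-2}a_{k-2}^U\geq\Pi\,Y,\qquad\text{where }Y=\prod_{j=0}^{k-3}\Big(1+\frac{z_j}{p_{j+1}}\Big)_+.
\end{equation}

\begin{claim}\label{cl:mom}
$\E z_j\geq(1-o(1))\gamma\chi_j-O(S/\mu)$ and $\E\zeta^2=O\big(S/(k\mu)+\gamma^2\big)$.
\end{claim}
\begin{proof}
We have $|D|-\mu=\phi(u)+|N(v)\setminus N(u)|$, where $\E\phi(u)=\tau/\mu$ and $\E|N(v)\setminus N(u)|=\sigma/\mu$. It follows that
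$$\E(|D|-\mu)=S/\mu,\qquad\E(|D|-\mu)^2\leq2\Delta S/\mu.$$
Next, $\E\int_{N(u)}\phi=\langle d,F\phi\rangle/\mu=\tau+\langle\phi,F\phi\rangle/\mu$ and $|\phi|\leq\Delta$. Hence,
$$\Big|\E\int_D\phi\Big|=O(\Delta S/\mu),\qquad\E\Big(\int_D\phi\Big)^2\leq2\Delta\,\E\int_D\phi^2\leq4\Delta^3\tau/\mu.$$
As $\Delta\leq4/k$, this gives the bound on $\E\zeta^2$. For $\E z_j$, write $1/|U|=1/(1-\mu)+O(||D|-\mu|)$, bound the resulting product term by Cauchy--Schwarz, and use Claim~\ref{cl:typ}.
\end{proof}

For reals $t_*,t_1,\dots,t_\ell$ with $\sum_i|t_i|\leq T$, we have
\begin{equation}\label{eq:elem}
(1+t_*)_+\prod_i(1+t_i)_+\geq1+t_*+\sum_it_i-2T(T+|t_*|).
\end{equation}
Indeed, the right side is not positive if $T>1$ or $t_*<-1$. Otherwise, grouping the $t_i$ by sign gives $\prod_i(1+t_i)\geq1+\sum_it_i-T^2$, and we multiply by $1+t_*$.

Let $L'=\sum_{j=1}^{k-3}1/p_j$ and $L=L'+1/p_{k-2}\geq k-2$. If $k\lambda\leq1/2$, then $L'\leq2k$. Otherwise $\theta\geq(k-1)/4$, and $p_j\geq(k-2-j)/(k-2)$ gives $L'=O(k\log k)$. Thus $L'=O(k\log\theta)$ in both cases. Apply~\eqref{eq:elem} with $t_*=z_{k-3}/p_{k-2}$ and $T=\zeta L'$ to get
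$$Y\geq Y':=1+\sum_{j=0}^{k-3}\frac{z_j}{p_{j+1}}-2\zeta^2LL'.$$
Here $Y'\leq1+\zeta L=O(L/k)$, and $w(u,v)=2$ has probability $\lambda_2/\mu\leq kS'/\mu$. Also $\sum_j\chi_j/p_{j+1}\geq L/3$, because $p_j$ decreases in $j$. Claim~\ref{cl:mom} and~\eqref{eq:gamma} now imply
\begin{align*}
\E[\one_{w(u,v)=1}Y]&\geq\E Y'-O(LS'/\mu)\\
&\geq1+L\Big(\big(\tfrac13-o(1)\big)\gamma-O(\log\theta)\big(S'/\mu+k\gamma^2\big)\Big)\\
&\geq1+\frac{L\gamma}4\geq1+\frac{kS'}\mu\geq\frac\lambda\mu.
\end{align*}
With~\eqref{eq:b} and~\eqref{eq:Y}, we conclude that $b\geq K\lambda\Pi=\theta\Pi$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose that $\theta=O(1)$ and $k\Delta\to0$. Then $Z\geq B_k(\lambda)$ if $K\lambda_1\leq2.4$, and $Z\geq A_k(\lambda)$ otherwise.
\end{lemma}
\begin{proof}
Let $\theta_i=K\lambda_i$, so that $\theta=\theta_1+2\theta_2$. First, let $\theta_1\leq2.4$. By Lemma~\ref{lem:exp}, we have $\pi_{k-2}(T_u=T_v=0)=1-o(1)$ uniformly in $u$ and $v$. Hence $b\geq(1-o(1))\theta_1a_k$. Since $\mu=(\lambda+\lambda_1)/2$, \eqref{eq:known} and~\eqref{eq:g} give
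$$Z\geq B_k(\lambda)\,e^{-(1/2+o(1))\theta_1}\big(1+(1-o(1))\theta_1\big)\geq B_k(\lambda),$$
because $\log(1+t)\geq0.509\,t$ for $0\leq t\leq2.4$.

Now let $\theta_1>2.4$. Then $k\to\infty$ and $k^3S\leq2k^3\Delta\mu=o(1)$. Let $\nu'$ be the probability that a random vertex has total cost $1$ to a tuple drawn from $\pi_{k-1}$. The pair of cost $1$ in a $k$-tuple counted by $b$ involves the last entry with probability $2/k$. Therefore,
$$Z=a_{k-1}\big(\rho_{k-1}+\tfrac k2\nu'\big).$$
By Lemma~\ref{lem:exp}, $\rho_j\geq1-j\lambda+j\lambda_2+(1-o(1))\binom j2S$ uniformly for $j\leq k-1$. Thus
$$a_{k-1}\geq\exp\Big((1-o(1))\big(\theta_2+k^3S/6\big)\Big)\prod_{j=1}^{k-2}(1-j\lambda).$$
The same lemma gives $\nu'\geq\nu_{k-1}-(1+o(1))k\lambda_2$. With $\Lambda=1+\binom{k-1}2\lambda$, we obtain
$$\rho_{k-1}+\tfrac k2\nu'\geq\Lambda-\Xi,\qquad\text{where }\Xi=(1+o(1))\big(2\theta_2+k^3S/2\big).$$
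Since $\Lambda-\Xi=1+\theta_1+o(1)\geq3.3$, we have $\log(\Lambda/(\Lambda-\Xi))\leq\Xi/3.3$. Altogether,
$$\log\frac Z{A_k(\lambda)}\geq\Big(1-\frac2{3.3}-o(1)\Big)\theta_2+\Big(\frac16-\frac1{6.6}-o(1)\Big)k^3S\geq0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:reduce}
Let the functions $\Psi_k$ be continuous, and consider a sequence of patterns with $0<\lambda<1/(k-2)$ and $Z<\Psi_k(\lambda)$. Then there is another such sequence, with the same values of $k$ and with $\lambda$ changed by a factor $1+o(1)$, for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $k\to\infty$, then $\Delta\leq4/k$.
\item If $k$ is fixed and $\lambda\to0$, then $\Delta\to0$.
\item If $k\to\infty$ and $\theta=O(1)$, then $k\Delta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a member of the sequence, and call its average cost $\lambda^*$. We keep $V$ and $w$, and allow $x$ to vary. We also allow the following random operation. Split every vertex into many copies of equal weight. Independently for each pair, raise a cost of $0$ to $1$ with probability $\varepsilon$, and then set the cost to $2$ with probability $\varepsilon'$. Define
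$$w_\varepsilon=w+\varepsilon\one_{w=0},\qquad\bar\lambda=\iint w_\varepsilon,\qquad\omega=1+(K-1)\varepsilon,\qquad W=\omega a_k+b.$$
As the number of copies grows, the values of $2-\lambda$ and $Z$ for the new pattern converge in probability to
$$(1-\varepsilon')(2-\bar\lambda)\qquad\text{and}\qquad(1-\varepsilon')^K(1-\varepsilon)^{K-1}W.$$
By compactness, we can choose $x$ and $\varepsilon$ to minimize
$$\Phi=(1-\varepsilon)^{K-1}W/(2-\bar\lambda)^K\qquad\text{subject to }\bar\lambda\leq\lambda^*.$$
We discard vertices of weight zero. From now on, all parameters refer to this $x$. Note that $\varepsilon\leq\lambda^*$, and that $W>0$ by~\eqref{eq:known}.

Choose $\varepsilon'$ with $(1-\varepsilon')(2-\bar\lambda)=2-\lambda^*$, so that $\varepsilon'\leq\lambda^*-\bar\lambda$. Then the limiting average cost is $\lambda^*$, and the limiting value of $Z$ is at most the original one. Let $\delta(v)=\int w_\varepsilon(v,\cdot)-\bar\lambda$. By Hoeffding's inequality, the new pattern has, with high probability, maximum degree at most $\lambda^*+\max_v\delta(v)$ plus an arbitrarily small error. So it remains to bound $\delta=\delta(v)$ for an arbitrary vertex $v$ with $\delta>0$.

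Let $W(v)$ be defined like $W$, conditioned on the first vertex being $v$. Let $\alpha=a_k/W\leq1$.

\begin{claim}\label{cl:kkt}
$1-W(v)/W\geq\max\big\{\frac{k-1}2,\,(k-2)(1-\alpha)\big\}\,\delta$.
\end{claim}
\begin{proof}
Replace $x$ by $(1+t)x-t\one_v$ for small $t\geq0$. At $t=0$, the derivative of $\log W$ is $k(1-W(v)/W)$, and that of $\bar\lambda$ is $-2\delta$. This change is feasible, so
$$k(1-W(v)/W)\geq2K\delta/(2-\bar\lambda)\geq K\delta.$$
Alternatively, we may at the same time increase $\varepsilon$ so that $\bar\lambda$ stays constant. It then increases at the rate $2\delta/(1-\mu)\geq2\delta$, and
$$\frac\partial{\partial\varepsilon}\log\big((1-\varepsilon)^{K-1}W\big)=-(K-1)\Big(\frac1{1-\varepsilon}-\alpha\Big)\leq-(K-1)(1-\alpha).$$
Hence $k(1-W(v)/W)\geq2(K-1)(1-\alpha)\delta$, and $2(K-1)\geq k(k-2)$.
\end{proof}

In particular, $\delta\leq2/(k-1)$, which proves (i).

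For (ii), let $Y$ be the total cost between $v$ and $k-1$ random vertices. Then $W=1+o(1)$, $W(v)\geq\PP(Y\leq1)-o(1)$ and $(k-1)\delta=\E Y+o(1)$. Claim~\ref{cl:kkt} gives $\PP(Y\geq2)\geq\E Y/2-o(1)$, and so $\PP(Y\geq3)=o(1)$. As $k\geq4$, we have $d(v)^3\leq\PP(Y\geq3)$. Thus $d(v)=o(1)$ and $\delta=o(1)$.

Now assume the hypothesis of (iii). Then $\omega=O(1)$, all degrees are at most $4/k$, and $W\geq a_k=\Omega(1)$ by Lemma~\ref{lem:prod}. For every $U$ with $|U|\geq1-8/k$, we have
\begin{equation}\label{eq:restrict}
a_k^U\geq a_k-o(1)\qquad\text{and}\qquad W^U\geq W-o(1).
\end{equation}
To see this, sample $k+\lceil\sqrt k\rceil$ vertices. With probability $1-o(1)$, their cost equals that of the first $k$, and at least $k$ of them lie in $U$. The first $k$ that lie in $U$ form a random $k$-tuple of the pattern $U$, and its cost is no larger.

Let $D=N(v)$, $U=V\setminus D$ and $D_1=\{u:w(u,v)=1\}$. Put $y=k|D|\leq4$, $y_1=k|D_1|$ and $z(u)=k|N(u)\cap U|\leq4$.

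\begin{claim}\label{cl:link}
$W^U/W\geq1+\frac k2\int_Dz-o(1)$.
\end{claim}
\begin{proof}
If $\int_Dz\leq k^{-3/2}$, this follows from~\eqref{eq:restrict}. Otherwise,
$$\bar\lambda^U\leq\bar\lambda-\frac2k\int_Dz+O(k^{-3})\leq\bar\lambda.$$
So the restriction to $U$ is feasible with the same $\varepsilon$. The minimality of $\Phi$ gives
$$\frac{W^U}W\geq\Big(\frac{2-\bar\lambda^U}{2-\bar\lambda}\Big)^K\geq1+\frac K2(\bar\lambda-\bar\lambda^U)\geq1+\frac k2\int_Dz-o(1).\qedhere$$
\end{proof}

Consider the tuples starting with $v$ in which all other entries lie in $U$, and those in which one entry $u$ lies in $D_1$ and the rest form a free tuple in $U\setminus N(u)$. Omitting entries does not increase the cost, so
$$W(v)\geq|U|^{k-1}W^U+(k-1)\int_{D_1}|U\setminus N(u)|^{k-2}\,a_k^{U\setminus N(u)}\,du.$$
Let $\alpha'=\min\{\alpha,1/2\}$. By~\eqref{eq:restrict}, Claim~\ref{cl:link} and $z+e^{-z}\geq1$,
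$$\frac{W(v)}W\geq e^{-y}\Big(1+k\int_{D_1}\big(z/2+\alpha e^{-z}\big)\Big)-o(1)\geq e^{-y}(1+\alpha'y_1)-o(1).$$
Since $k\delta=2y-y_1+o(1)$, Claim~\ref{cl:kkt} implies
$$e^{-y}(1+\alpha'y_1)+(1-\alpha')(2y-y_1)\leq1+o(1).$$
The left side does not increase if we raise $y_1$ to $y$ and then $\alpha'$ to $1/2$. Therefore,
$$e^{-y}(1+y/2)+y/2\leq1+o(1).$$
The function on the left equals $1$ at $y=0$ and has derivative $\frac12(1-(1+y)e^{-y})>0$ for $y>0$. Hence $y=o(1)$ and $k\delta=o(1)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose, for a contradiction, that for arbitrarily large $k$ there are patterns with $Z<\min\{A_k(\lambda),B_k(\lambda)\}$. They satisfy $0<\lambda<1/(k-2)$. Pass to a subsequence on which $\theta\to\infty$ or $\theta=O(1)$. In the first case, Lemma~\ref{lem:reduce}(i) gives counterexamples to Lemma~\ref{lem:large}. In the second case, Lemma~\ref{lem:reduce}(iii) gives counterexamples to Lemma~\ref{lem:bounded}.

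Similarly, for fixed $k\geq4$, patterns with $\lambda\to0$ and $Z<B_k(\lambda)$ are excluded by Lemmas~\ref{lem:reduce}(ii) and~\ref{lem:bounded}. Both statements of the theorem now follow from~\eqref{eq:cheap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We first compare the two functions. For bounded $\theta=K\lambda$, the definition of $A_k$ and~\eqref{eq:g} give
$$\log A_k(\lambda)=\log(1+\theta)-\theta+O(\theta/k),\qquad\log B_k(\lambda)=-\theta/2+O(\theta/k).$$
The concave function $\log(1+\theta)-\theta/2$ vanishes at $0$ and at $2.512\ldots$. So, for large $k$, we have $B_k\leq A_k$ if $\lambda\leq5/k^2$, and $A_k\leq B_k$ if $\lambda\geq5.1/k^2$ and $\theta\leq10$.

Let $\theta\geq10$ and $\lambda<1/(k-2)$. Lemma~\ref{lem:prod}, applied to the multipartite graph defining $g_k$, gives $B_k(\lambda)\geq\prod_{j<k}(1-j\lambda/2)$. As $1-j\lambda\leq(1-j\lambda/2)^2$, we get $A_k/B_k\leq3(1+\theta)e^{-0.45\theta}<1$.

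Theorem~\ref{thm:main} and the two constructions now yield (a), (b) and the lower bound in (c). Deleting edges shows that $\varrho_k$ is non-increasing. So $\varrho_k(\lambda)\leq A_k(1/s)$ for $s=\lceil1/\lambda\rceil$. Since $\lambda-1/s\leq\lambda^2$, and $-A_k'/A_k\leq k^2$ on $[0,1/(2k)]$, we have $A_k(1/s)\leq e^{k^2\lambda^2}A_k(\lambda)$ for all $\lambda\leq1/(2k)$. This proves the upper bound in (c), and together with the expansions above it gives the limit.
\end{proof}

\section{Concluding remarks}
We determined the minimum number of rainbow cliques just above the threshold of Theorem~\ref{thm:xu} for all $k\geq4$. For large $k$, we determined their minimum density at every point $\lambda=1/s$ and on the whole interval $[0,5/k^2]$.

We have not computed $k_0$, but the first statement of Theorem~\ref{thm:main} is false for $k=4$. Split each part of $H_{n,2}$ into three almost equal classes, and give distinct new colors to all edges inside these six classes. Then $\lambda\to1/3$, and the density of rainbow copies of $K_4$ tends to
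$$\frac6{16}\cdot\frac59+\frac8{16}\cdot\frac19+\frac2{16}\cdot\frac1{27}=\frac{29}{108},$$
whereas $B_4(1/3)=30/108$ and $A_4(1/3)=48/108$. It would be interesting to know the smallest admissible $k_0$.

For $\lambda\geq5.1/k^2$, the exact value of $\varrho_k$ between consecutive points $1/s$ remains open. Theorem~\ref{thm:rad}(a) gives its one-sided slope at $1/(k-2)$, and shows that for large $k$ it lies strictly above $A_k$ just to the left of this point. There the rainbow cliques are minimized, to first order, by recoloring a sparse graph inside the parts. A formula for these intervals will therefore have to involve colorings other than the two families used in Theorem~\ref{thm:main}.

\end{document}
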